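\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\klat}{L_{\mathrm{K3}}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Lo}{\mathsf{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\title[Invariant lattices and BHK mirror symmetry]{Invariant lattices and BHK mirror symmetry for K3 surfaces: the complete range}
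\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berglund--H\"ubsch--Krawitz mirror K3 surfaces defined by a polynomial $x^m+f(y,z,w)$ carry non-symplectic automorphisms whose invariant lattices are mirror in the sense of Dolgachev. We remove the hypothesis on the shape of the polynomial. The conclusion holds for every invertible polynomial and every admissible group, with exactly seven exceptional mirror pairs. For these seven pairs no groups of automorphisms of the two surfaces have mirror invariant lattices. This answers a question of Barrett, Clayton, DeVries and Priddis.
\end{abstract}
\keywords{K3 surfaces, mirror symmetry, invariant lattices, non-symplectic automorphisms, invertible polynomials}
\subjclass[2020]{Primary 14J28, 14J33; Secondary 14J50, 11E12}
\maketitle

\section*{Introduction}

Mirror symmetry for K3 surfaces can be defined through equations or through lattices, and it is not evident that the two definitions have anything in common. Non-symplectic automorphisms have provided the main link between them. In this article we determine exactly how far that link extends.

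The definition through equations is the Berglund--H\"ubsch--Krawitz (BHK) construction \cite{BH,Kra}. An invertible polynomial $W$ in four variables and a suitable group $G$ of diagonal symmetries define a K3 surface $X=X_{W,G}$. Transposing the exponent matrix and dualizing the group gives a second K3 surface $X^T=X_{W^T,G^T}$. The definition through lattices is Dolgachev's mirror symmetry for lattice polarized K3 surfaces (LPK3) \cite{Dol}. It pairs surfaces polarized by $M$ with surfaces polarized by $M^\vee$, where $M^\perp\cong U\oplus M^\vee$.

If $W=x^m+f(y,z,w)$, then multiplying $x$ by a primitive $m$-th root of unity defines an automorphism of each of $X$ and $X^T$, and the two invariant lattices are mirror. This is due to Artebani--Boissi\`ere--Sarti \cite{ABS} for $m=2$, to Comparin--Lyons--Priddis--Suggs \cite{CLPS} for odd primes, to Comparin--Priddis \cite{CP} for composite $m\neq4,8,12$, and to Bott--Comparin--Priddis \cite{BCP} for the last three orders. Comparin and Priddis expected the theorem to persist for polynomials of other shapes.

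Barrett, Clayton, DeVries and Priddis \cite{BCDP} recently showed that diagonal symmetries are not enough for this: they fail for $x^3y+xy^3+z^3w+zw^3$. For that polynomial they found other non-symplectic automorphisms which do have mirror invariant lattices. They asked whether this happens for every BHK mirror pair.

We give a complete answer in Theorem~\ref{t:main}. Purely non-symplectic automorphisms with mirror invariant lattices exist for every $(W,G)$, unless $W$ or $W^T$ is one of seven explicit polynomials. In all the new cases the automorphisms can be taken to be involutions. For the seven exceptions, the simplest of which is the smooth quartic $x^3y+y^3z+z^3w+w^4$, the statement fails even if arbitrary subgroups of $\Aut X$ and $\Aut X^T$ are allowed.

A general invertible polynomial has no distinguished symmetry whose invariant lattice one could compute, so the proof differs from the earlier ones. We first show that completing a square is compatible with BHK duality. Together with the results quoted above, which we use and do not reprove, this leaves 33 mirror pairs. For these we work with transcendental lattices. We prove a product formula for their discriminants, and then either construct involutions by the Torelli theorem or exclude all automorphism groups. No computer calculation is needed.

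Several ingredients have precedents. The product formula regards $X$ as an abelian cover of the plane branched along four lines, as in Degtyarev's work on Delsarte surfaces \cite{Deg}, and it rests on a version of Pham's intersection formula \cite{Pham}. For $G=\SL_W$ the determinant of the transcendental lattice was computed case by case by Markham--Marrow--Priddis \cite{MMP}, in connection with Brandhorst's classification \cite{Br}. Our criterion for the existence of an involution is modelled on Keum's criterion for Enriques involutions \cite{Keum}.

Section~\ref{s:back} collects facts on K3 surfaces and lattices. Section~\ref{s:mirror} describes the two mirror constructions and states the main theorem. Section~\ref{s:methods} develops the methods and gives the proof, using the examples of Section~\ref{s:ex} and the tables of Section~\ref{s:tables}.

\section{Background}\label{s:back}

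\subsection{K3 surfaces}
All K3 surfaces are complex and projective. Root lattices are negative definite, $U$ is the hyperbolic plane, and $L(c)$ is $L$ with its form multiplied by $c$. We have $H^2(X,\ZZ)\cong\klat=U^3\oplus E_8^2$. We write $S_X$ for the Picard lattice, $\rho$ for its rank, and $T_X$ for the transcendental lattice. If $H$ is an automorphism or a group of automorphisms, $S_X(H)$ is the sublattice of $H^2(X,\ZZ)$ fixed by $H$. An automorphism of order $m>1$ is \emph{purely non-symplectic} if it acts on $H^{2,0}(X)$ with order $m$. We use the following standard facts.

\begin{enumerate}
\item[(K1)] $\Aut X$ acts faithfully on $H^2(X,\ZZ)$, and every Hodge isometry fixing an ample class comes from an automorphism. The Hodge isometries of $T_X$ form a finite cyclic group acting faithfully on $H^{2,0}(X)$. One of order $m$ has the cyclotomic polynomial $\Phi_m$ as minimal polynomial, so $\varphi(m)$ divides $\rk T_X$. See \cite[Chapters 3, 15]{Huy}.
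\item[(K2)] Let $H_0$ be a finite group of symplectic automorphisms. If $|H_0|=2$, then $S_X(H_0)^\perp\cong E_8(2)$. If $|H_0|>2$, then $\rk S_X(H_0)^\perp\geq12$. See \cite{Nik2,Mor}.
\item[(K3)] A dominant rational map $X\dashrightarrow X'$ of degree $c$ between K3 surfaces gives an embedding $T_{X'}(c)\subseteq T_X$ whose cokernel is killed by $c$. The Kummer surface of an abelian surface $A$ has transcendental lattice $T_A(2)$. Schur's quartic $x^3y+y^4+z^3w+w^4=0$ has transcendental lattice $\left(\begin{smallmatrix}8&4\\4&8\end{smallmatrix}\right)$. See \cite{Ino,Mor,DIS}.
\end{enumerate}

\subsection{Lattice theory}\label{s:lattices}
Lattices are integral and non-degenerate, but need not be even. The \emph{norm} of $x$ is $x^2$, and a \emph{root} is a vector of norm $-2$. We write $A_n^+,D_n^+,E_n^+$ for the positive definite root lattices, and $I_{p,q}=\inn{1}^p\oplus\inn{-1}^q$.

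The discriminant group $A_L=L^*/L$ has a bilinear form $b_L$ with values in $\QQ/\ZZ$. If $b_L$ and $-b_{L'}$ agree at some set of primes, then $L$ and $L'$ can be \emph{glued} there. The graph of an isomorphism defines an overlattice of $L\oplus L'$ which is unimodular at those primes and contains $L$ and $L'$ primitively \cite{Nik1}. At a prime not dividing $c$, the form $b_{L(c)}$ is $c\,b_L$.

Let $p$ be an odd prime, and let $\inn{u/p}$ be the form on $\ZZ/p$ with value $u/p$ on a generator. A form on $(\ZZ/p)^l$ is a sum of such forms, and it is determined by its \emph{determinant}, the product of the numerators modulo squares. The two possibilities have different signatures modulo $8$. By Milgram's formula, the discriminant form of an even lattice with group $(\ZZ/p)^l$ is therefore determined by $l$ and the signature.

\begin{thm}[{\cite[Theorems 1.12.4, 1.14.4]{Nik1}}]\label{t:emb}
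Let $T$ be an even lattice of signature $(2,t)$.
\begin{enumerate}
\item If $\rk T\leq6$, then $T$ embeds primitively in $U^2\oplus E_8$.
\item If $A_T$ is generated by at most $20-\rk T$ elements, then any two primitive embeddings of $T$ in $\klat$ differ by an isometry of $\klat$.
\end{enumerate}
\end{thm}

\subsection{Involutions}\label{s:inv}
An even lattice $S$ is \emph{2-elementary} if $A_S\cong(\ZZ/2)^a$. Put $\delta=0$ if all norms in $S^*$ are integers, and $\delta=1$ otherwise. An indefinite 2-elementary lattice is determined by its signature, $a$ and $\delta$ \cite[Theorem 3.6.2]{Nik1}. If $S$ is primitive in $\klat$, then $S^\perp$ has the same $a$ and $\delta$, and the map acting by $1$ on $S$ and by $-1$ on $S^\perp$ preserves $\klat$.

The invariant lattice of a non-symplectic involution is 2-elementary of signature $(1,r-1)$. We call $(r,a,\delta)$ its \emph{type}. One has $\delta=1$ unless $r\equiv2\pmod4$. The types that occur were listed by Nikulin \cite{Nik3}; see also \cite[Figure 1]{ABS}. They include all the types in Table~\ref{tab:inv} and their reflections $(20-r,a,\delta)$.

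\section{Mirror symmetry}\label{s:mirror}

\subsection{Mirror symmetry for K3 surfaces}
We use Dolgachev's definition in the form adopted in \cite{CP,BCP,BCDP}.

\begin{defn}
Let $M\subset\klat$ be primitive of signature $(1,r-1)$, with $r\le 19$. If $M^\perp\cong U\oplus M^\vee$, then $M^\vee$ is a \emph{mirror lattice} of $M$. K3 surfaces polarized by $M$ and by $M^\vee$ are \emph{LPK3 mirrors}.
\end{defn}

The ranks of mirror lattices add up to $20$, and their discriminant forms are opposite. By Section~\ref{s:inv}, involutions of types $(r,a,\delta)$ and $(20-r,a,\delta)$ have mirror invariant lattices.

\subsection{K3 surfaces from $(W,G)$}
Let $W=\sum_{i=1}^4\prod_{j=1}^4x_j^{a_{ij}}$ be \emph{invertible}: it is quasihomogeneous, its only critical point is the origin, and $A_W=(a_{ij})$ is invertible. Let $(w_1,\dots,w_4;d)$ be its reduced weight system and put $q_i=w_i/d$. We always assume $\sum q_i=1$. Equivalently, the weight system is one of the 95 of Reid and Yonemura \cite{Yon}. By \cite{KS}, $W$ is a sum, in disjoint variables, of Fermat terms $x^m$ and of chains and loops
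\begin{align*}
\Ch(a_1,\dots,a_l)&=x_1^{a_1}x_2+\dots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l},\\
\Lo(a_1,\dots,a_l)&=x_1^{a_1}x_2+\dots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l}x_1,
\end{align*}
with $l\geq2$ and all $a_i\geq2$.

The group $G_W\subset(\QQ/\ZZ)^4$ of diagonal symmetries has order $\det A_W$ and is generated by the columns $g_1,\dots,g_4$ of $A_W^{-1}$. It contains $J_W=\inn{(q_1,\dots,q_4)}$ and the subgroup $\SL_W$ of symmetries of determinant one. A group $G$ is \emph{admissible} if $J_W\subseteq G\subseteq\SL_W$. In that case the minimal resolution $X_{W,G}$ of $\{W=0\}/G\subset\PP(w_1,\dots,w_4)/G$ is a K3 surface. The group $G_W/G$ acts on it, and acts on $H^{2,0}$ through the determinant \cite{ABS}.

\subsection{BHK mirror symmetry}
The polynomial $W^T$ has exponent matrix $A_W^T$. We write $q_i^T$ and $d^T$ for its fractional weights and degree. The dual group is
\[
G^T=\{h\in G_{W^T}: hA_Wg\in\ZZ\text{ for all }g\in G\},
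\]
where $h$ is a row and $g$ a column. It is admissible, $(G^T)^T=G$, $J_W^T=\SL_{W^T}$, and $|G|\,|G^T|=\det A_W$; see \cite{ABS}. The surface $X^T=X_{W^T,G^T}$ is the \emph{BHK mirror} of $X=X_{W,G}$. Since $\det g_i=\exp(2\pi\sqrt{-1}\,q_i^T)$, the group $G_W/\SL_W$ is cyclic of order $d^T$. Hence
\begin{equation}\label{e:s}
s:=[\SL_W:J_W]=\frac{\det A_W}{d\,d^T}=[\SL_W:G]\,[\SL_{W^T}:G^T].
\end{equation}

\subsection{Main theorem}
The known result is the following.

\begin{thm}[\cite{ABS,CLPS,CP,BCP}]\label{t:known}
Let $W=x_1^m+f(x_2,x_3,x_4)$ and let $G$ be admissible. The purely non-symplectic automorphisms of order $m$ induced by $(\frac1m,0,0,0)$ on $X$ and on $X^T$ have mirror invariant lattices.
\end{thm}

\begin{defn}
We call $W$ \emph{exceptional} if, after a permutation of the variables, $W$ or $W^T$ is one of
\[
\begin{array}{lll}
x^3y+y^3z+z^3w+w^4,& x^4y+y^2z+z^2w+w^{11},& x^4y+y^2z+z^{10}w+w^3,\\[2pt]
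x^3y+y^2z+z^6w+w^4,& x^{11}y+y^2z+z^3w+w^3,&\\[2pt]
x^2y+y^4z+z^3w+w^5x,& x^2y+y^2z+z^5w+w^6x.&
\end{array}
\]
\end{defn}

\begin{thm}\label{t:main}
Let $W$ be any invertible polynomial with one of the 95 weight systems, and let $J_W\subseteq G\subseteq\SL_W$.
\begin{enumerate}
\item If $W$ is not exceptional, there are purely non-symplectic automorphisms $\sigma$ of $X$ and $\sigma^T$ of $X^T$, of the same order, such that $(X,S_X(\sigma))$ and $(X^T,S_{X^T}(\sigma^T))$ are LPK3 mirrors. If $W$ has no Fermat summand, they can be chosen to be involutions.
\item If $W$ is exceptional, then $J_W=G=\SL_W$, and there are no subgroups $H\subseteq\Aut X$ and $H'\subseteq\Aut X^T$ such that $S_X(H)$ and $S_{X^T}(H')$ are mirror lattices.
\end{enumerate}
\end{thm}

\begin{rem}
For finitely many pairs in part (1) the involutions are produced by the Torelli theorem. We do not claim that these are canonical, or that they come from the weighted projective space.
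\end{rem}

\section{Methods}\label{s:methods}

\subsection{Completing the square}
The first substitution below is the classical one which presents a singularity of type $D$ as a quotient of one of type $A$. What we need is that it can be carried out on both sides of a mirror pair at once.

\begin{prop}\label{p:square}
Suppose $W$ has a summand $\Lo(2,b)$, or a chain summand whose first or last exponent is $2$. Then there are an invertible polynomial $W'=u^2+f$ and an admissible group $G'$ with
\[
X_{W,G}\cong X_{W',G'},\qquad X_{W^T,G^T}\cong X_{W'^T,G'^T}.
\]
\end{prop}

\begin{proof}
Birational K3 surfaces are isomorphic, so it suffices to give birational maps. Nonzero coefficients of an invertible polynomial can be removed by rescaling the variables.

\emph{Chains.} Transposition reverses a chain, so we may assume $W=x_1^2x_2+x_2^bh+\cdots$, where $h$ is $1$ or $x_3$. Define a double cover $\phi$ of $(\CC^*)^4$ by $x_1=u/t$, $x_2=t^2$. Put
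\[
W'=W\circ\phi=u^2+t^{2b}h+\cdots,\qquad G'=\phi^{-1}(G).
\]
The homomorphism $\phi$ preserves the product of the coordinates and takes the weights of $W'$ to those of $W$. So $\sum q_i'=1$, the group $G'$ is admissible, and $\phi$ induces the first isomorphism.

If $C$ is the matrix of $\phi$, then $A_{W'}=A_WC$, and $C$ maps the preimage of $G'$ in $\QQ^4$ onto that of $G$. It follows that $G'^T=G^T$ as subgroups of $(\QQ/\ZZ)^4$. Now
\[
W^T=y_1^2+y_1y_2^b+\cdots=v^2-\tfrac14y_2^{2b}+\cdots,\qquad v=y_1+\tfrac12y_2^b,
\]
and the right side is $W'^T$ up to rescaling. The change of variables commutes with $G^T$, since $y_1$ and $y_2^b$ transform by the same character. This gives the second isomorphism.

\emph{Loops.} Let $W=x_1^2x_2+x_1x_2^b+g(x_3,x_4)$ and $\ell=2b-1$. The substitution
\[
x_1=u/t-\tfrac12t^{2b-2},\qquad x_2=t^2
\]
is birationally the quotient by $(u,t)\mapsto(-u,-t)$. It turns $W$ into $W'=u^2-\frac14t^{2\ell}+g$. It is homogeneous for the weights $j=(\frac{b-1}\ell,\frac1\ell)$ on $(x_1,x_2)$ and $j'=(\frac12,\frac1{2\ell})$ on $(u,t)$. Both $j$ and $j'$ have coordinate sum $b/\ell$.

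We have $G_W=\inn j\times G_g$. Let $G'$ be the preimage of $G$ under the two-to-one map $\inn{j'}\times G_g\to G_W$. Then $G'$ is admissible and $X_{W',G'}\cong X_{W,G}$. The loop is its own transpose, so the same construction applies to $(W^T,G^T)$ and gives $(W'^T,(G^T)')$.

Under the pairing which defines dual groups, $j$ paired with itself gives its coordinate sum $b/\ell$, and the same holds for $j'$. Hence $(G^T)'\subseteq G'^T$. Equality follows from $|G'|\,|(G^T)'|=4\det A_W=\det A_{W'}$.
\end{proof}

\subsection{The remaining polynomials}

\begin{lem}\label{l:list}
Suppose $W$ has no Fermat summand and Proposition~\ref{p:square} does not apply. Up to transposition and permutation of the variables, either $W$ is in Table~\ref{tab:poly}, or
\begin{equation}\label{e:half}
W=f(x,y)+g(z,w),\qquad f,g\in\{\Lo(3,3),\ \Ch(3,4),\ \Ch(4,3)\}.
\end{equation}
\end{lem}

\begin{proof}
In this proof $a,b,c,d$ denote exponents. There are three shapes.

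\emph{Two summands of length two.} All exponents are at least $3$. The weights of $\Ch(a,b)$ and $\Lo(a,b)$ add up to $\frac{a+b-1}{ab}$ and $\frac{a+b-2}{ab-1}$, and both expressions decrease in $a$ and $b$. One summand has sum at least $\frac12$. The sum is $\frac12$ exactly for the three polynomials in \eqref{e:half}. It is larger only for $\Ch(3,3)$, where it is $\frac59$. The complementary sum $\frac49$ requires $(4a-9)(4b-9)=45$ for a chain, and $(4a-9)(4b-9)=25$ for a loop. The only solutions are the mutually transposed chains $\Ch(6,3)$ and $\Ch(3,6)$. This gives row 18.

\emph{A chain $\Ch(a,b,c,d)$.} Here $a,d\geq3$, and after transposing we have $b\leq c$. The condition $\sum q_i=1$ reads
\[
\frac{(a-1)(b-1)}{ab}+\frac{(c-1)(d-1)}{cd}+\frac{(a-1)(d-1)}{abcd}=1,
\]
and the left side increases strictly in each variable.

Suppose $b\geq3$. Since $(4,3,3,3)$ and $(3,3,3,4)$ are solutions, any other solution has $a=d=3$. The equation then becomes $3bc-6b-6c+4=0$, which fails modulo $3$.

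Suppose $b=2$. Then
\[
a=\frac{cd+d-1}{cd-2c-d+1},
\]
and $a\geq3$ gives $(c-2)(d-3)\leq4$. For $c=2$ we get $(a-3)(d-3)=8$. For $d=3$ we get $(a-3)(c-2)=8$. Of the eight other pairs $(c,d)$, only $(3,4),(3,7),(4,5),(6,4)$ make $a$ an integer. These are the eleven chains of length four in the table.

\emph{A loop $\Lo(a_1,\dots,a_4)$.} Up to rotation and transposition it is determined by the two pairs $\{a_1,a_3\}$ and $\{a_2,a_4\}$. With $b_i=a_i-1$, the condition $\sum q_i=1$ reads
\[
(b_1b_3-1)(b_2b_4-1)=1+b_1+b_2+b_3+b_4.
\]
Assume $b_1b_3\leq b_2b_4$. The right side is at most $3+b_1b_3+b_2b_4$, so $(b_1b_3-2)(b_2b_4-2)\leq6$ and $2\leq b_1b_3\leq4$. For $\{b_1,b_3\}=\{1,2\},\{1,3\},\{1,4\},\{2,2\}$ we obtain, in turn,
\begin{gather*}
(b_2-1)(b_4-1)=6,\qquad (2b_2-1)(2b_4-1)=15,\\
(3b_2-1)(3b_4-1)=28,\qquad (3b_2-1)(3b_4-1)=25.
\end{gather*}
The solutions are the six loops in the table.
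\end{proof}

\subsection{Transcendental lattices}\label{s:trans}
Let $\zeta_m$ be a primitive $m$-th root of unity and, for $m>1$, let $\pi_m$ be the ideal generated by $1-\zeta_m$. It is the unit ideal unless $m$ is a prime power. For $p$ prime, $\pi_{p^{i+1}}^p=\pi_{p^i}$ and $\pi_p^{p-1}=(p)$.

\begin{prop}\label{p:trans}
Let $n=d^T$ and $k=[\SL_W:G]$, and let $n_i$ be the denominator of $q_i^T$. Suppose that $\Gamma=G_W/G$ is cyclic, and that in $\Gamma$ the element $g_1$ is a multiple of each $g_i$. Then $T_X$ is isometric to $\ZZ[\zeta_n]$ with a form $\Tr(\alpha x\bar y)$, where $\alpha=\bar\alpha$. Its dual lattice is $\fa^{-1}$, where
\begin{equation}\label{e:ideal}
\fa=(\alpha\,\Phi_n'(\zeta_n))=k\,\frac{\pi_{n_2}\pi_{n_3}\pi_{n_4}}{\pi_{n_1}\,\pi_n^2}\prod_{p\mid n}\pi_p .
\end{equation}
In particular $A_{T_X}\cong\ZZ[\zeta_n]/\fa$.
\end{prop}

The equality $\rk T_X=\varphi(d^T)$ is known from work of Kelly and of Lyons--Olcken; see \cite[Theorem 2.11]{MMP}.

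\begin{proof}
Let $\cP=\{z_1+\dots+z_4=0,\ z_1z_2z_3z_4\neq0\}\subset\PP^3$, the complement of four general lines in a plane. Its fundamental group $\Pi\cong\ZZ^3$ is generated by meridians $t_1,\dots,t_4$ with product $1$. By Hattori's theorem \cite{Hat}, $\cP$ has the homotopy type of the 2-skeleton of a 3-torus, that is, of a punctured 3-torus. So for any basis $s_1,s_2,s_3$ of $\Pi$, homology with local coefficients is computed by the Koszul complex of $(s_1-1,s_2-1,s_3-1)$ over $R=\ZZ[\Pi]$, with its top term removed. The second homology of the universal cover is the free $R$-module on
\[
e=(s_1-1)e_{23}+(s_2-1)e_{31}+(s_3-1)e_{12}.
\]
Put $\lambda=\sum_{g\in\Pi}(e\cdot ge)\,g\in R$.

\emph{Step 1: $\lambda=\pm\prod_i(1-t_i)^m$ for some $m\geq0$.}
Let $\psi$ be a homomorphism from $R$ to a field with all $\psi(t_i)\neq1$. The corresponding local system has nontrivial monodromy around each component of a normal crossing boundary. Its compactly supported and ordinary cohomology therefore agree, so the intersection pairing between $H_2(\cP,\psi)$ and $H_2(\cP,\psi^{-1})$ is perfect. Both spaces are lines spanned by the image of $e$, because the full Koszul complex is exact. Thus $\psi(\lambda)\neq0$.

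Apply this to the fraction field of $R/(\varpi)$ for each prime element $\varpi$ of the factorial ring $R$. We find that the only possible prime factors of $\lambda$ are the $1-t_i$. Permuting the $z_i$ changes $e$ by a unit $\pm g$, and so preserves $\lambda$. Since no nontrivial element of $\Pi$ is fixed by all permutations, the claim follows.

\emph{Step 2: cyclic covers.}
Let $Z\to\cP$ be a connected cyclic cover of degree $N$. Let $Y$ be a smooth, simply connected, projective compactification of $Z$, and put $D=Y\setminus Z$. The exact sequence $H_2(Z)\to H_2(Y)\to H^2(D)$ shows that the image $V$ of $H_2(Z)$ is the orthogonal complement of the components of $D$. As $Z$ is affine, $D$ supports a divisor of positive square, so $V$ is non-degenerate by the Hodge index theorem. Hence $V$ is the quotient of $H_2(Z)$ by its radical.

Choose the basis of $\Pi$ so that $s_1$ maps to a generator $t$ of the covering group and $s_2,s_3$ map to $1$. With $\nu=1+t+\dots+t^{N-1}$, the Koszul complex gives
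\[
H_2(Z)=\ZZ[t]/(t^N-1)\,e_{23}\ \oplus\ \ZZ\,\nu e_{31}\ \oplus\ \ZZ\,\nu e_{12}.
\]
Invariant classes lie in the radical, since the intersection form of $\cP$ vanishes. So $V$ is generated over $\ZZ[t]$ by the image $v$ of $e_{23}$, and $e$ maps to $(t-1)v$. Write $\lambda(t)$ for the image of $\lambda$. Fourier inversion gives
\begin{equation}\label{e:form}
f_1(t)v\cdot f_2(t)v=\frac1N\sum_{\xi^N=1,\ \xi\neq1}f_1(\xi)\overline{f_2(\xi)}\,\frac{\lambda(\xi)}{|1-\xi|^2}\qquad(f_1,f_2\in\ZZ[t]).
\end{equation}
Thus $V\cong\ZZ[t]/(\Psi)$, where $\Psi$ is the product of the $t-\xi$ with $\xi^N=1$, $\xi\neq1$ and $\lambda(\xi)\neq0$.

\emph{Step 3: $m=1$.}
Let $Y$ be the minimal resolution of the double plane branched along the four lines. It is a rational surface with $b_2=8$. By Step 2, $V=\inn{\pm2^{4m-3}}$. The pullback of a line and the six exceptional curves span a sublattice $\inn2\oplus A_1^6$ of finite index in $V^\perp$. So $A_V$ is killed by $2$, which forces $m=1$.

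\emph{Step 4: the K3 surface.}
The four monomials of $W$ exhibit the open subset of $X$ where no coordinate vanishes as a cover $Z\to\cP$ with group $\Gamma$. Its degree is $N=kn$, and $t_i$ maps to $g_i$. Let $M$ be the index of $\inn{g_1}$ in $\Gamma$. By hypothesis, a character kills some $g_i$ if and only if it kills $g_1$. Hence $\Psi=(t^N-1)/(t^M-1)$.

The lattice $T_X$ is primitive in $V$, and $t$ has minimal polynomial $\Phi_n$ on it by (K1). Since $\Psi$ has no repeated roots, $T_X$ is the kernel of $\Phi_n(t)$ in $V$. This kernel is generated by $(\Psi/\Phi_n)(t)v$. Put $\zeta=\det t$, a primitive $n$-th root of unity. By \eqref{e:form}, the form on $T_X\cong\ZZ[\zeta]$ is $\Tr(\alpha x\bar y)$ with
\[
\alpha=\frac{\lambda(\zeta)}{N|1-\zeta|^2}\left|\frac{N}{(\zeta^M-1)\Phi_n'(\zeta)}\right|^2 .
\]
Now $(\lambda(\zeta))=\prod\pi_{n_i}$. Also $(\zeta^M-1)=\pi_{n_1}$, because $t^M$ generates $\inn{g_1}$. Finally, the different of $\ZZ[\zeta]$ is $(\Phi_n'(\zeta))=n\prod_{p\mid n}\pi_p^{-1}$. These three identities give \eqref{e:ideal}.
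\end{proof}

The proposition applies to both surfaces in every row of Table~\ref{tab:poly}, after renumbering the variables of $W^T$. For a chain of length four, the relations $g_{i-1}+a_ig_i=0$ show that $g_4$ generates $G_W$ and that $g_1$ is a multiple of every $g_i$. For a loop of length four, every $g_i$ generates. In row 18 we have $s=1$, so $\Gamma$ is cyclic of order $n$ and $g_i$ has order $n_i$. There all the $n_i$ are multiples of $3$, and one of them equals $3$.

Write $\fa=c\,\fb$ with $c$ a positive integer and $\fb$ an integral ideal. Then $T_X=\Theta(c)$ for a lattice $\Theta$ of signature $(2,\varphi(n)-2)$ with $A_\Theta\cong\ZZ[\zeta_n]/\fb$. If an odd prime $p$ divides $n$, then $\Theta$ is even, since
\[
0=x\cdot\sum_{i=0}^{p-1}\zeta_p^ix=x^2+2\sum_{i=1}^{(p-1)/2}x\cdot\zeta_p^ix .
\]
If $n=8$ and $\fb=(1)$, the form of $\Theta$ is $\frac14\Tr(ux\bar y)$ for a unit $u=u_0+u_1\sqrt2$. Then the vector $1$ has odd norm $u_0$. We conclude that $\Theta$ is $\inn1^2$, $A_2^+$, $I_{2,2}$, $U^2$ for $(n,\fb)=(4,1)$, $(6,\pi_3)$, $(8,1)$, $(12,1)$ respectively.

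The other lattices we need are named below, with $|A_\Theta|$ as subscript. By Section~\ref{s:lattices}, $b_\Theta$ can be read from any even \emph{model} with the same signature and discriminant group. We write $H_D=\left(\begin{smallmatrix}2&1\\1&(1-D)/2\end{smallmatrix}\right)$.
\[
\begin{array}{c|c|c|c|c}
\Theta&n&\fb&\text{model}&b_\Theta\\\hline
\Theta_5&5,10&\pi_5&U\oplus H_5&\inn{2/5}\\
\Theta_7&7,14&\pi_7&U^2\oplus H_{-7}(-1)&\inn{5/7}\\
\Theta_3&9,18&\pi_9&U^2\oplus A_2&\inn{1/3}\\
\Theta_{27}&9&\pi_3&U\oplus U(3)\oplus A_2&\inn{2/3}^3\\
\Theta_{11}&11&\pi_{11}&H_{-11}\oplus E_8&\inn{2/11}\\
\Theta_{13}&13&\pi_{13}&U\oplus H_{13}\oplus E_8&\inn{2/13}\\
\Theta_{19}&19&\pi_{19}&H_{-19}\oplus E_8^2&\inn{2/19}
\end{array}
\]

\subsection{Methods for constructing involutions}
In this subsection we assume that $A_{T_X}$ is generated by at most $\rho-2$ elements, and we consider only types which occur in Nikulin's list. The first assumption holds in all our applications, where either $\rho\geq16$, or $A_{T_X}$ is cyclic and $\rho\geq4$.

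\begin{lem}\label{l:torelli}
Let $\Lambda$ be a 2-elementary lattice of signature $(2,20-r)$ with invariants $a,\delta$. If $T_X$ embeds primitively in $\Lambda$ and its complement $K$ has no roots, then $X$ has a non-symplectic involution of type $(r,a,\delta)$.
\end{lem}

\begin{proof}
Since the type occurs, $\Lambda\cong S^\perp$ for a primitive $S\subset\klat$ of that type. By Theorem~\ref{t:emb}(2), the embedding $T_X\subset\Lambda\subset\klat$ extends to an isometry $H^2(X,\ZZ)\cong\klat$. Then $S\subset S_X$, with complement $K$. As $K$ has no roots, $S$ contains a class $h$ of positive norm orthogonal to no root of $S_X$. After applying reflections in roots, and possibly changing the sign of $h$, we may assume $h$ is ample. The Hodge isometry acting by $1$ on $S$ and by $-1$ on $\Lambda$ fixes $h$, so (K1) applies.
\end{proof}

Below, $P$ always denotes a positive definite lattice with no vector of norm $1$.

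\subsubsection{Method I}
\emph{Suppose that $T_X$ has odd determinant and $2b_P\cong b_{T_X}$. Then $X$ has an involution of type $(\rho-\rk P,\ \rk P,\ \delta)$, where $\delta=0$ exactly when $P$ is even.}

To see this, glue $T_X$ to $K=P(-2)$ at all odd primes. The resulting lattice $\Lambda$ is even, because the index is odd. Its discriminant group is $\frac12K/K$, on which $x/2$ has norm $-x^2/2$ for $x\in P$. Since $K$ has no roots, Lemma~\ref{l:torelli} applies.

\subsubsection{Method II}
Suppose that $T_X=T_0(2)$. Let $L$ be a unimodular lattice of signature $(2,20-r)$ which contains $T_0$ primitively, with complement $P(-1)$. By gluing, such an $L$ exists whenever $b_P\cong b_{T_0}$, and then $r=\rho-\rk P$. Let $\overline T_0$ and $\overline P=\overline T_0^\perp$ be the images of the two sublattices in $L/2L$. The norm of a class in $L/2L$ is defined modulo $4$. Call a subspace $I\subset L/2L$ \emph{suitable} if
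\begin{itemize}
\item every class in $I$ has norm divisible by $4$;
\item $I\cap\overline T_0=0$;
\item no nonzero class in $I\cap\overline P$ contains a vector of norm $4$ of $P$.
\end{itemize}
\emph{If $I$ is suitable, then $X$ has an involution of type $(r,\ 22-r-2\dim I,\ \delta)$, where $\delta=0$ exactly when all classes in $I^\perp$ have even norm.}

Indeed, let $\Lambda\subset L(2)\otimes\QQ$ consist of the vectors $x/2$ with $x\in L$ and $\bar x\in I$. Such a vector has norm $x^2/2$, so $\Lambda$ is an even lattice. Its dual consists of the $x/2$ with $\bar x\in I^\perp$. Hence $A_\Lambda=I^\perp/I$, which gives $a$ and $\delta$. The second condition says that $T_X$ is primitive in $\Lambda$. A root in its complement is $x/2$, where $x\in P$ has norm $4$ and $\bar x\in I$. By the third condition $\bar x=0$, so $x$ is twice a vector of norm $1$. There is none, and Lemma~\ref{l:torelli} applies.

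\subsection{The exceptional pairs}

\begin{prop}\label{p:exc}
In rows 1--7 of Table~\ref{tab:poly}, no groups of automorphisms of the two surfaces have mirror invariant lattices.
\end{prop}

\begin{proof}
Name the two surfaces $X$ and $X'$ so that their integers $n,n'$ from Proposition~\ref{p:trans} are as displayed below. Primes will indicate objects attached to $X'$. Suppose that $S=S_X(H)$ and $S'=S_{X'}(H')$ are mirror.

Since $S$ has only one positive direction, $H$ does not act symplectically, and so $S\subseteq S_X$. Let $K$ be the complement of $S$ in $S_X$, and let $\kappa$ be its rank. As $K$ is negative definite, (K1) shows that $H$ is finite. So $S$ contains an ample class. Moreover $A_S$ is killed by $|H|$, because the projection $H^2(X,\ZZ)\to S^*$ is onto and is given by averaging over $H$.

From $\rk S+\rk S'=20$ we get $\kappa+\kappa'=24-\varphi(n)-\varphi(n')$. By Table~\ref{tab:poly}, the odd part of $A_{T_X}$ has the form $(\ZZ/p)^l$, and likewise for $X'$. The values are:
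\[
\begin{array}{c|cccccc}
\text{row}&1&2&3&4&5&6,7\\\hline
(n,n')&(27,4)&(11,16)&(15,16)&(9,16)&(11,18)&(17,7)\\
\kappa+\kappa'&4&6&8&10&8&2\\
(l,l')&(3,0)&(1,0)&(2,0)&(3,0)&(1,1)&(1,1)
\end{array}
\]

\emph{Reduction to 2-elementary lattices.} Let $H_0\subseteq H$ be the symplectic subgroup. We have $S_X(H_0)^\perp\subseteq K$ and $\kappa\leq10$, so $|H_0|\leq2$ by (K2). Since $\rk T_X=\varphi(n)$, the group of Hodge isometries of $T_X$ has order $\lcm(2,n)$. So $|H|$ divides $4n$, and likewise $|H'|$ divides $4n'$. As $n$ and $n'$ are coprime, $A_S\cong A_{S'}$ is a 2-group.

At odd primes $S$ therefore splits off from $S_X$, and
\begin{equation}\label{e:odd}
b_K\cong-b_{T_X}\quad\text{at every odd prime.}
\end{equation}
In particular $\kappa\geq l$. If $K$ contains $E_8(2)$, which is unimodular at odd primes, then $\kappa\geq8+l$. The same holds for $K'$. In every row $\kappa+\kappa'<8+l+l'$, so neither $K$ nor $K'$ contains $E_8(2)$. Thus $H_0$ is trivial and $|H|$ divides $2n$. Since $n$ is odd, $S$ and $S'$ are 2-elementary, with the same invariants $a,\delta$. Since $S_X$ has odd determinant, we also have
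\begin{equation}\label{e:two}
b_K\cong-b_S\quad\text{at the prime }2.
\end{equation}

\emph{Rows 6 and 7.} Here $\kappa=\kappa'=1$. So $S$ has signature $(1,4)$, and $a\leq1$ by \eqref{e:two}. This contradicts Milgram's formula, by which an even lattice with $|A_S|\leq2$ has signature $0$ or $\pm1$ modulo $8$.

\emph{Rows 1--4.} Here $\fa'$ divides $2$, so $S_{X'}$ is 2-elementary. By (K1), both $S_{X'}$ and $S'$ are invariant lattices of involutions. Their product is symplectic, and it acts by $-1$ on $K'$ and by $1$ on $K'^\perp$. Since $K'\not\cong E_8(2)$, fact (K2) gives $K'=0$, that is, $S'=S_{X'}$. In row 1 this lattice has rank $20$, which is impossible.

In rows 2--4 we have $n'=16$ and $\fa'=\pi_{16}^6$, so $S'$ has rank $14$ and $a=6$. We claim that $\delta=0$. Let $F$ be the real subfield of $\QQ(\zeta_{16})$ and $\mathfrak p$ its prime over $2$. Then $(2)=\mathfrak p^4$, and the different of $F$ is $\mathfrak p^{11}$. We have $(\alpha')=\fa'/8$. So for $x\in\fa'^{-1}$, the element $\alpha' x\bar x$ lies in $F\cap\pi_{16}^{-30}=\mathfrak p^{-15}$. Hence $x^2=\Tr_{F/\QQ}(2\alpha' x\bar x)$ is an integer, as claimed.

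It follows that $S$ has type $(6,6,0)$. Then $S(\frac12)$ is even and unimodular of signature $(1,5)$, which is impossible.

\emph{Row 5.} Here $T_X=\Theta_{11}$, $T_{X'}=\Theta_3(2)$ and $1\leq\kappa'\leq7$. Work over $\ZZ_2$, and write a class in $H^2(X',\ZZ_2)$ as $x+y+z$ with $x\in S'^*$, $y\in K'^*$, $z\in T_{X'}^*$. Each of the three projections is onto. Since $2x\in S'$ and $2z\in T_{X'}$, we get $2y\in K'$. Since $\Theta_3$ is even, $z^2\in\ZZ_2$, and so
\begin{equation}\label{e:delta}
x^2+y^2\in\ZZ_2 .
\end{equation}

By \eqref{e:odd}, it follows that $A_{K'}\cong(\ZZ/2)^j\times\ZZ/3$ for some $j\leq\kappa'$. The lattice $K'$ has no roots, being orthogonal to an ample class. By the known values of Hermite's constant \cite[Chapter 1]{CS}, a positive definite lattice of rank $1,\dots,7$ and minimum at least $4$ has determinant at least
\[
4,\ 12,\ 32,\ 64,\ 128,\ 192,\ 256
\]
respectively. In each rank this exceeds $3\cdot2^{\kappa'-1}$. Thus $j=\kappa'$ and $K'=P(-2)$, where $P$ has determinant $3$ and no vector of norm $1$. By \eqref{e:odd}, $b_P=\inn{1/3}$.

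Gluing $P$ to $A_2^+$ gives a positive definite unimodular lattice of rank at most $9$. This is $\inn1^m$, $E_8^+$ or $E_8^+\oplus\inn1$ \cite[Chapter 16]{CS}. The complement of $A_2^+$ in these is $\inn3\oplus\inn1^{m-3}$, $E_6^+$ or $E_6^+\oplus\inn1$. So $P=\inn3$ or $P=E_6^+$.

Suppose $P=\inn3$. Then $S$ has rank $5$. Over $\ZZ_2$, no vector of $K'^*\setminus K'$ has integral norm, while every vector of $T_{X'}^*$ does. So $K'\oplus T_{X'}$ has odd index in $S'^\perp$. This gives $a=7>\rk S$, a contradiction.

Suppose $P=E_6^+$. Then $\kappa=2$, and $\delta=0$ by \eqref{e:delta}. So $b_S$ is alternating, and \eqref{e:two} gives $a=0$ or $a=2$. Accordingly $K=Q(-1)$ or $K=Q(-2)$, with $Q$ an even positive definite binary lattice of determinant $11$. The only such lattice is $H_{-11}$. In the first case $K$ has a root. In the second case $b_K=\inn{-4/11}$ at $11$, whereas \eqref{e:odd} requires $\inn{-2/11}$. As $2$ is not a square modulo $11$, this is again a contradiction.
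\end{proof}

\subsection{Proof of the main theorem}
The exceptional polynomials are those of rows 1--7 of Table~\ref{tab:poly} and their transposes. They have $s=1$, and part (2) is Proposition~\ref{p:exc}.

Let $W$ be non-exceptional. If it has a Fermat summand, apply Theorem~\ref{t:known}. If Proposition~\ref{p:square} applies, the case $m=2$ of Theorem~\ref{t:known} for $(W',G')$ gives the two involutions. Otherwise, by Lemma~\ref{l:list}, we may assume that $W$ is in rows 8--18 of Table~\ref{tab:poly} or has the form \eqref{e:half}.

In the first case, $k=[\SL_W:G]$ is a divisor of $s$, and the corresponding index for $G^T$ is $s/k$ by \eqref{e:s}. Section~\ref{s:trans} gives the two transcendental lattices, which are listed for every $k$ in Table~\ref{tab:inv}. The table also names the constructions in Examples~\ref{ex:I} and~\ref{ex:II} which give involutions of types $(r,a,\delta)$ on $X$ and $(20-r,a,\delta)$ on $X^T$. The polynomials \eqref{e:half} are treated in Example~\ref{ex:half}. Involutions of these two types have mirror invariant lattices, so part (1) follows. \qed

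\section{Examples}\label{s:ex}

We first fix some positive definite lattices. Let $B$ have basis $\beta,\beta'$ and Gram matrix $\left(\begin{smallmatrix}2&-1\\-1&3\end{smallmatrix}\right)$. It has minimum $2$, and $b_B=\inn{2/5}$.

Let $P_8$ and $P_9$ be obtained by prolonging the long arm of the diagram of $E_7^+$ by one and by two vertices of norm $3$. The determinants of $E_6^+\subset E_7^+\subset P_8\subset P_9$ are $3,2,3,7$. Hence $b_{P_8}=\inn{2/3}$ and $b_{P_9}=\inn{3/7}\cong\inn{5/7}$. The projection of $P_9$ orthogonal to $E_7^+$ has quadratic form $(x-y)^2+\frac12x^2+2y^2$, with minimum $\frac32$. So neither lattice has a vector of norm $1$.

In $E_8^+$ we fix simple roots $\alpha_1,\alpha_2,\alpha_3$ of norm $2$, with $\alpha_1\cdot\alpha_2=-1$ and $\alpha_3$ orthogonal to both.

Finally, let $Q$ have determinant prime to $3$. Let $v_1,\dots,v_j\in Q$ be independent modulo $3$, with all products $v_i\cdot v_{i'}$, including the norms, divisible by $3$. Put
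\[
Q[v_1,\dots,v_j]=\{x\in Q: x\cdot v_i\equiv0\bmod3\text{ for all }i\}.
\]
The dual of this lattice is generated by $Q^*$ and the $v_i/3$. So its discriminant form is the sum of $b_Q$ and a form on $(\ZZ/3)^{2j}$. In the latter the image of $Q$ is totally isotropic of dimension $j$, so the determinant is $(-1)^j$.

\begin{ex}[Method I]\label{ex:I}
In each line below, $P$ has no vector of norm $1$ and $2b_P\cong b_{T_X}$.
\[
\begin{array}{c|c|c|c|c}
&T_X&P&b_P&\text{type}\\\hline
\text{(a)}&\Theta_p,\ p=5,11,13,19&\inn p&\inn{1/p}&(22-p,1,1)\\
\text{(b)}&\Theta_5&\inn5\oplus E_8^+&\inn{1/5}&(9,9,1)\\
\text{(c)}&\Theta_7&A_6^+&\inn{6/7}&(10,6,0)\\
\text{(d)}&\Theta_3&P_8&\inn{2/3}&(8,8,1)\\
\text{(e)}&\Theta_{27}&\inn3^3&\inn{1/3}^3&(13,3,1)
\end{array}
\]

(f) \emph{$T_X=\Theta_5(3)$; type $(10,8,1)$.} The form $b_{T_X}$ is the sum of $\inn{1/5}$ and a form on $(\ZZ/3)^4$ of determinant $\det\Theta_5=5\equiv-1$. Take
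\[
P=\inn3^2\oplus(B\oplus\inn1^4)[v],\qquad v=(\beta;1,1,1,1).
\]
It is odd, of rank $8$, and has no vector of norm $1$. The form $2b_P$ is the sum of $\inn{4/5}$ and a form on $(\ZZ/3)^4$ of determinant $-1$, as required.
\end{ex}

\begin{ex}[Method II]\label{ex:II}
Recall that $T_X=T_0(2)$. When $T_0$ is given as a diagonal lattice, $e_1,e_2,\dots$ is its orthogonal basis, with the two positive vectors first. In every case except (p) we will have $I\cap\overline P=0$.

\smallskip
(g) \emph{$\rk T_X\leq6$ and all norms in $T_X$ are divisible by $4$; type $(10,10,0)$.} The lattice $T_0$ is even, so it embeds primitively in $L=U^2\oplus E_8$ by Theorem~\ref{t:emb}(1). The complement is even. There are $2^{11}+2^5$ classes of norm divisible by $4$ in $L/2L$, while $|\overline T_0\cup\overline P|\leq2^6+2^{10}$. So a suitable $I$ of dimension one exists. For Kummer surfaces this is Keum's theorem \cite{Keum}.

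\smallskip
(h) \emph{$T_X=\Theta_5(4)$ or $U^2(4)$; type $(10,6,0)$.} Embed $T_0$ as in (g). Now $\overline T_0$ is a totally singular subspace of dimension $4$ for the quadratic form $x^2/2$ on $L/2L$, and $\overline T_0\subset\overline P$. By Witt's theorem it pairs perfectly with another totally singular subspace. Any three-dimensional subspace $I$ of the latter is suitable.

\smallskip
(i) \emph{$T_X=\Theta_3(2)$ or $\Theta_7(2)$; type $(7,3,1)$.} Take $P=\inn3\oplus E_8^+$ or $P=P_9$ respectively. The determinants are odd, so $L/2L=\overline T_0\oplus\overline P$. The quadratic form $x^2/2$ on $\overline T_0$ is non-degenerate of dimension $6$. There are two such forms, namely the reductions of $A_6^+$ and $E_6^+$. Both lattices are primitive in $E_7^+$, hence in $P$. So there is an injection $\overline T_0\to\overline P$ preserving norms modulo $4$. Its graph is a suitable $I$ of dimension $6$.

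\smallskip
(j) \emph{$T_X=\Theta_5(4)$; type $(12,8,1)$.} Here $b_{T_0}$ is the sum of $\inn{1/5}$ and the alternating form on $(\ZZ/2)^4$. Regard $D_4^+$ as the vectors of even sum in $\ZZ^4$, and put
\[
P=\{(x;y_1,y_2)\in D_4^+\oplus\inn1\oplus\inn5: x_1+x_2+y_1+y_2\text{ is even}\}.
\]
It has determinant $80$ and no vector of norm $1$. Over $\ZZ_2$ its dual is generated by $(D_4^+)^*$, $(0;1,0)$, $(0;0,1)$ and $\frac12(1,1,0,0;1,1)$. These vectors have integral norms, and their doubles lie in $P$. Hence $b_P\cong b_{T_0}$.

The lattice $L$ has signature $(2,8)$, so $L\cong I_{2,8}$. The sums of a positive and a negative basis vector have norm $0$ and span a hyperplane of $L/2L$. The subspace $\overline P$ contains $\overline T_0$ and has codimension at least $2$. So one of these sums lies outside $\overline P$, and it spans a suitable $I$.

\smallskip
(k) \emph{$T_X=I_{2,2}(6)$; type $(11,9,1)$.} Take $P=\inn1^7[v_1,v_2]$ with
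\[
v_1=(1,1,1,0,0,0,0),\qquad v_2=(0,1,-1,1,1,1,1).
\]
It has no vector of norm $1$. Both $b_P$ and $b_{T_0}$ are forms on $(\ZZ/3)^4$ of determinant $1$. Let $I$ be spanned by $e_1+v_1$.

\smallskip
(l) \emph{$T_X=A_2^+(8)$; type $(11,9,1)$.} Here $b_{T_0}$ is the sum of $\inn{2/3}$ and the form $\frac14\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ on $(\ZZ/4)^2$. Let $Q\subset\inn1^7$ consist of the vectors having even product with both
\[
v_1=(1,1,1,1,1,1,0),\qquad v_2=(0,0,0,0,0,-1,1).
\]
It has determinant $16$ and no vector of norm $1$. The vectors $v_1/2,v_2/2\in Q^*$ have the above Gram matrix modulo $\ZZ$, so they generate $A_Q$. Take $P=A_2^+\oplus Q$. Then $L\cong I_{2,9}$, and a suitable $I$ of dimension one exists as in (j).

\smallskip
(m) \emph{$T_X=I_{2,2}(2)$; type $(10,8,1)$.} Take $P=E_8^+$, and let $I$ be spanned by $e_1+e_2+\alpha_1$ and $e_2+e_3+\alpha_2+\alpha_3$. The vector $e_4$ lies in $I^\perp$, so $\delta=1$.

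\smallskip
(n) \emph{$T_X=\inn2^2$; type $(12,8,1)$.} Take $P=E_8^+$, and let $I$ be spanned by $e_1+e_2+\alpha_1$.

\smallskip
(o) \emph{$T_X=\inn6^2$; type $(10,10,0)$.} Take $P=\inn3^2\oplus E_8^+$, and let $f_1,f_2$ be the basis of its summand $\inn3^2$. Let $I$ be spanned by $e_1+e_2+f_1+f_2$. This vector has norm $0$ and is characteristic in $L$, so $\delta=0$.

\smallskip
(p) \emph{$T_X=\inn{10}^2$; type $(8,8,1)$.} Since $\inn{2/5}^2\cong\inn{1/5}^2$, we can take $P=B\oplus B\oplus E_8^+$. With $\beta_i,\beta_i'$ the bases of the two copies of $B$, let $I$ be spanned by
\[
e_1+\beta_1'+\alpha_1,\qquad e_2+\beta_2'+\alpha_1,\qquad u=\beta_1+\beta_2+\alpha_2+\alpha_3 .
\]
In $L$ these have norms $0,0,-8$ and even products. We have $I\cap\overline T_0=0$ and $I\cap\overline P=\{0,\bar u\}$. A vector of $P$ in the class of $u$ has norm at least $2$ in each copy of $B$, and at least $4$ in $E_8^+$. Its norm is thus at least $8$, and $I$ is suitable.
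\end{ex}

\begin{ex}[The polynomials \eqref{e:half}]\label{ex:half}
Up to transposition there are four of them:
\[
\Lo(3,3)+\Lo(3,3),\quad\Lo(3,3)+\Ch(3,4),\quad\Ch(3,4)+\Ch(3,4),\quad\Ch(3,4)+\Ch(4,3).
\]
They have $s=4,2,6,1$, and the first three are smooth quartics. The group $\SL_W/J_W$ is cyclic in every case. For the first polynomial it is generated by $\frac18(1,5,7,3)$.

\emph{The Kummer pair.} Let $j_f,j_g\in G_W$ be given by the weights of $f$ and of $g$. Each has determinant $-1$, and order $4$ or $6$. The group $G_0=\inn{2j_f,\ j_f+j_g}$ is admissible. The surface $X_{W,G_0}$ is birational to $(\{f=1\}\times\{g=-1\})/G_0$. The quotient of $\{f=1\}$ by $2j_f$ is birational to the elliptic curve $u^2=f$, on which $j_f$ acts by $u\mapsto-u$, and likewise for $g$. So $X_{W,G_0}$ is the Kummer surface of a product of elliptic curves, as in \cite{Ino}.

The same holds for $W^T$. The orders of the two groups $G_0$ are $(8,8)$, $(8,12)$, $(8,18)$, $(12,12)$ in the four cases, and their product is $\det A_W$. An admissible group is determined here by its order, so the two groups are dual. By (K3) and (g), both surfaces have an involution of type $(10,10,0)$.

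\emph{Quartics with $G=J_W$.} A linear change of $x,y$ brings $f$ to the form $x^4+cx^2y^2+y^4$. The involution $x\mapsto-x$ of $X$ then fixes exactly one curve, a smooth plane quartic. By \cite[Theorem 4.2.2]{Nik3}, an involution whose fixed locus is a single curve of genus $3$ has type $(8,8,1)$. On the mirror side $G^T=\SL_{W^T}$, so $\Gamma$ is cyclic of order $4$ and each $g_i$ generates it. Proposition~\ref{p:trans} gives $\fa=(2)$ and $T_{X^T}=\inn2^2$. By (n), $X^T$ has an involution of type $(12,8,1)$.

The first polynomial is its own transpose, so this also covers $G=\SL_W$ for it. What remains is Schur's quartic $\Ch(3,4)+\Ch(3,4)$ with $[G:J_W]=6$ or $3$. By (K3), a rational map of degree $3$ preserves, in both directions, the property that all norms in the transcendental lattice are divisible by $4$.

\emph{Index $6$.} Both $X$ and $X^T$ are related by maps of degree $3$ to the surfaces of the Kummer pair. So (g) gives involutions of type $(10,10,0)$ on both.

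\emph{Index $3$.} Schur's quartic maps to $X$ with degree $3$, so (g) applies to $X$. The surface $X^T$ maps with degree $3$ to $X_{W^T,\SL_{W^T}}$. Hence $T_{X^T}$ is an even overlattice of $\inn6^2$. There is no proper one, since $12\mid x^2+y^2$ implies that $6$ divides $x$ and $y$. So (o) applies to $X^T$, and both surfaces have an involution of type $(10,10,0)$.
\end{ex}

\section{Tables}\label{s:tables}

Table~\ref{tab:poly} lists the polynomials of Lemma~\ref{l:list} other than \eqref{e:half}, with the exceptional ones above the line. The last two columns give the ideal \eqref{e:ideal} for $X$ and for $X^T$, divided by $k$ and by $s/k$ respectively. For $X$ the formula uses the weights of $W^T$. For $X^T$ it uses the weights of $W$, read from right to left.

\begin{table}[ht]\centering\small
\begin{tabular}{c|l|l|l|c|c|c}
No.&$W$&Weights of $W$&Weights of $W^T$&$s$&$X$&$X^T$\\\hline
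1&$\Ch(3,3,3,4)$&(1,1,1,1;4)&(9,6,7,5;27)&1&$\pi_9$&$2$\\
2&$\Ch(4,2,2,11)$&(2,3,5,1;11)&(4,6,5,1;16)&1&$\pi_{16}^6$&$\pi_{11}$\\
3&$\Ch(4,2,10,3)$&(2,7,1,5;15)&(4,6,1,5;16)&1&$\pi_{16}^6$&$\pi_5$\\
4&$\Ch(3,2,6,4)$&(3,7,2,4;16)&(3,3,1,2;9)&1&$\pi_3$&$\pi_{16}^6$\\
5&$\Ch(11,2,3,3)$&(1,7,4,6;18)&(1,5,2,3;11)&1&$\pi_{11}$&$2\pi_9$\\
6&$\Lo(2,4,3,5)$&(7,3,5,2;17)&(3,1,2,1;7)&1&$\pi_7$&$\pi_{17}$\\
7&$\Lo(2,2,5,6)$&(5,7,3,2;17)&(3,2,1,1;7)&1&$\pi_7$&$\pi_{17}$\\\hline
8&$\Ch(5,2,2,7)$&(1,2,3,1;7)&(2,4,3,1;10)&2&$2\pi_5$&$\pi_7$\\
9&$\Ch(3,2,3,7)$&(3,5,4,2;14)&(3,3,2,1;9)&1&$\pi_3$&$2\pi_7$\\
10&$\Ch(5,2,3,4)$&(1,3,2,2;8)&(1,2,1,1;5)&3&$\pi_5$&$2$\\
11&$\Ch(3,2,4,5)$&(1,2,1,1;5)&(2,2,1,1;6)&4&$2\pi_3$&$\pi_5$\\
12&$\Ch(7,2,4,3)$&(1,5,2,4;12)&(1,3,1,2;7)&2&$\pi_7$&$2$\\
13&$\Ch(5,2,6,3)$&(1,4,1,3;9)&(2,4,1,3;10)&2&$2\pi_5$&$\pi_9$\\
14&$\Lo(2,3,3,8)$&(5,3,4,1;13)&(5,2,3,1;11)&1&$\pi_{11}$&$\pi_{13}$\\
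15&$\Lo(2,2,4,9)$&(4,5,3,1;13)&(5,3,2,1;11)&1&$\pi_{11}$&$\pi_{13}$\\
16&$\Lo(2,3,4,4)$&(7,5,4,3;19)&(2,1,1,1;5)&1&$\pi_5$&$\pi_{19}$\\
17&$\Lo(3,3,3,3)$&(1,1,1,1;4)&(1,1,1,1;4)&5&$2$&$2$\\
18&$\Ch(3,3)+\Ch(6,3)$&(2,3,1,3;9)&(6,4,3,5;18)&1&$2\pi_9$&$\pi_3$
\end{tabular}
\medskip
\caption{The remaining polynomials and their discriminant ideals}\label{tab:poly}
\end{table}

Table~\ref{tab:inv} covers rows 8--18 for every value of $k=[\SL_W:G]$. It gives the type $(r,a,\delta)$ of the involution on $X$. The involution on $X^T$ has type $(20-r,a,\delta)$. The last column names the constructions of Section~\ref{s:ex} used for $X$ and for $X^T$.

\begin{table}[ht]\centering\small
\begin{tabular}{c|c|c|c|c|c}
No.&$k$&$T_X$&$T_{X^T}$&Type on $X$&Constructions\\\hline
8&1&$\Theta_5(2)$&$\Theta_7(2)$&(10,10,0)&(g), (g)\\
&2&$\Theta_5(4)$&$\Theta_7$&(10,6,0)&(h), (c)\\
9&1&$\Theta_{27}$&$\Theta_7(2)$&(13,3,1)&(e), (i)\\
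10&1&$\Theta_5$&$I_{2,2}(6)$&(9,9,1)&(b), (k)\\
&3&$\Theta_5(3)$&$I_{2,2}(2)$&(10,8,1)&(f), (m)\\
11&1&$A_2^+(2)$&$\Theta_5(4)$&(10,10,0)&(g), (g)\\
&2&$A_2^+(4)$&$\Theta_5(2)$&(10,10,0)&(g), (g)\\
&4&$A_2^+(8)$&$\Theta_5$&(11,9,1)&(l), (b)\\
12&1&$\Theta_7$&$U^2(4)$&(10,6,0)&(c), (h)\\
&2&$\Theta_7(2)$&$U^2(2)$&(10,10,0)&(g), (g)\\
13&1&$\Theta_5(2)$&$\Theta_3(2)$&(10,10,0)&(g), (g)\\
&2&$\Theta_5(4)$&$\Theta_3$&(12,8,1)&(j), (d)\\
14, 15&1&$\Theta_{11}$&$\Theta_{13}$&(11,1,1)&(a), (a)\\
16&1&$\Theta_5$&$\Theta_{19}$&(17,1,1)&(a), (a)\\
17&1&$\inn2^2$&$\inn{10}^2$&(12,8,1)&(n), (p)\\
&5&$\inn{10}^2$&$\inn2^2$&(8,8,1)&(p), (n)\\
18&1&$\Theta_3(2)$&$\Theta_{27}$&(7,3,1)&(i), (e)
\end{tabular}
\medskip
\caption{Involutions with mirror invariant lattices}\label{tab:inv}
\end{table}

\clearpage
\end{document}
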